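\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Lcr}{\Lambda_{\rm cr}}

\begin{document}

\title{Line Operators and $\theta$ Angles in the Left-Right Symmetric Model and for Every Connected Gauge Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spectra of line operators and all continuous and discrete $\theta$ angles of four-dimensional gauge theory with an arbitrary compact connected gauge group, on spin and non-spin manifolds. Every allowed spectrum comes from a $\theta$ term. The spectrum determines the gauge $\theta$ angles with exactly one kind of exception, $\theta=\pi$ for a direct $Sp(N)$ factor. We apply this to all 33 global forms of the left-right symmetric gauge group and obtain their periodicities and time-reversal invariant points. We then follow the lines and angles through symmetry breaking. At tree level, parity quantizes the electromagnetic $\theta$ angle, and for some global structures it excludes the value $\pi$.
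\end{abstract}

\section{Introduction}

Symmetry is one of the main tools of quantum field theory, and over the last decade it has been extended from local operators to extended ones \cite{GKSW}. In four-dimensional gauge theory the simplest extended operators are Wilson and 't~Hooft lines \cite{Kapustin}. They detect the global form of the gauge group, which the Lie algebra does not fix. Through the Witten effect \cite{Witten} they also detect $\theta$ angles.

For simple Lie algebras, Aharony, Seiberg and Tachikawa classified the spectra of lines on spin manifolds and matched them with discrete $\theta$ angles \cite{AST}. On a non-spin manifold each line is either a boson or a fermion. Ang, Roumpedakis and Seifnashri proposed rules for these spins and worked them out for $U(1)$ and for simple Lie algebras \cite{ARS}.

The groups of particle physics are not simple, and they have been studied one at a time. Tong treated the four groups $[SU(3)\times SU(2)\times U(1)]/\Gamma$ of the Standard Model \cite{Tong}. Alonso et al.\ recently obtained their dyonic lattices and all their CP-invariant points \cite{Alonso}. Go et al.\ gave general methods for finding the global form of an unbroken subgroup \cite{Go}.

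The left-right symmetric model adds a factor $SU(2)_R$ and allows parity to be broken spontaneously \cite{SM}. Guo, Yang and Xue listed line operators and $\theta$ angles for a family of quotients of its gauge group \cite{GYX}. Their quotients treat the centres of the two $SU(2)$ factors separately, so they do not include the group that acts faithfully on the matter fields, whose $\Z_2$ quotient involves all three electroweak factors (see also \cite{CHK}). Discrete $\theta$ angles and non-spin manifolds are not considered there.

We solve the problem for every compact connected group at once. Theorem~\ref{t1} classifies the allowed spectra, with their spins. Theorem~\ref{t2} classifies the $\theta$ terms. Theorem~\ref{t3} shows that every allowed spectrum is realized, and says exactly which $\theta$ terms share a spectrum. We use two standard physical inputs: $\theta$ terms are characters of a bordism group \cite{FH}, and the charges and spin of a line are fixed by anomaly inflow \cite{Witten,Thorngren}. The theorems are proved from these.

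For purely bosonic theories, Theorem~\ref{t2} is equivalent to the known description of $H^4(BG)$ by quadratic forms \cite{GL,Henriques}. The dual of spin bordism also has a general cochain description \cite{BM}. To our knowledge, the description by root data in the spin and twisted cases is new, as is the exact comparison with line operators.

Section 2 classifies the spectra of line operators. Section 3 classifies the $\theta$ angles and finds the points invariant under time reversal and parity. Section 4 treats symmetry breaking.

\section{Spectrum of line operators}

Every compact connected group with the left-right symmetric gauge algebra has the form
\begin{equation}
G=\frac{SU(3)\times SU(2)_L\times SU(2)_R\times\R}{\Pi},\qquad \Pi=\pi_1(G).
\end{equation}
We write a central element of the numerator as $(a,l,r;g)$, with $(a,l,r)\in\mathcal Z=\Z_3\times\Z_2\times\Z_2$. On a representation with $N$-alities $z_3,z_L,z_R$ and abelian charge $q$, it acts by $\exp2\pi i(az_3/3+lz_L/2+rz_R/2+gq)$. Since $G$ is compact,
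\begin{equation}
\Pi=\Gamma_0\oplus\Z\,(c;g_0),\qquad \Gamma_0\subset\mathcal Z,\quad c\in\mathcal Z/\Gamma_0,\quad g_0>0 .
\end{equation}
Rescaling $q$ changes $g_0$, and reversing its sign sends $c$ to $-c$. This leaves 3 choices for the $\Z_3$ part of $(\Gamma_0,c)$ and $4+3\cdot2+1=11$ for the $\Z_2\times\Z_2$ part. With $L$ and $R$ distinguished, there are \emph{33 global forms}.

With $q=3(B-L)$, the minimal model has the fields
\begin{equation}
\begin{aligned}
\text{fermions:}\quad&(3,2,1)_1,\ (3,1,2)_1,\ (1,2,1)_{-3},\ (1,1,2)_{-3},\\
\text{scalars:}\quad&\Phi=(1,2,2)_0,\ \Delta_L=(1,3,1)_6,\ \Delta_R=(1,1,3)_6 .
\end{aligned}
\end{equation}
An element acts trivially on the quarks exactly when $l=r$ and $a/3+l/2+g\in\Z$, and it then acts trivially on all the fields. These elements are the multiples of $\xi=(1,1,1;\frac16)$. The groups compatible with the matter are therefore
\begin{equation}
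G_n:\qquad \Pi=\Z\,n\xi,\qquad n=1,2,3,\dots
\end{equation}
The values $n=6,3,2,1$ give the quotients of $SU(3)\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ by $\Gamma=1,\Z_2,\Z_3,\Z_6$. Other values allow smaller units of $B-L$.

It is no harder to treat a general compact connected group $G$. Let $T$ be a maximal torus with Lie algebra $\ft$. Let $\Lambda=\{m\in\ft: e^{2\pi im}=1\}$ be the magnetic lattice and $\Lambda^*$ the weight lattice. For each simple factor $i$, let $(\,,)_i$ be its invariant form, extended by zero to the rest of $\ft$ and normalized so that
\begin{equation}
(\alpha^\vee,\lambda)_i=\alpha\cdot\lambda\qquad\text{for every long root $\alpha$ of the factor $i$.}
\end{equation}
The coroots of the long roots generate the coroot lattice $\Lcr$, and $\pi_1(G)=\Lambda/\Lcr$.

There are two ways to place the theory on an oriented manifold. In the \emph{spin case} the structure group is $Spin(4)\times G$. In the \emph{twisted case} it is
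\begin{equation}
[Spin(4)\times G]/\langle(-1,\zeta)\rangle,\qquad \zeta\text{ central},\quad \zeta^2=1,
\end{equation}
and spacetime need not be spin. The choice $\zeta=1$ is a bosonic theory, and $G=U(1)$, $\zeta=-1$ is $Spin^c$. We put $\Lambda_\zeta=\{\lambda\in\ft:e^{2\pi i\lambda}=\zeta\}$, which is a coset of $\Lambda$.

For $G_n$, the element $\zeta$ must act as $-1$ on the fermions and as $+1$ on the scalars. The element $y=(0,1,1;0)$ does so, and any other solution differs from it by a multiple of $\xi$. The condition $\zeta^2=1$ leaves
\begin{equation}
\zeta=y,\qquad\text{or, for even $n$,}\qquad \zeta=y'=y+\tfrac n2\,\xi .
\end{equation}

A line is the Weyl orbit of a pair $\gamma=(e,m)\in\ft^*\times\Lambda$, where the electric charge $e$ includes the Witten effect. An \emph{allowed spectrum} is a subgroup $L\subset\ft^*\times\Lambda$ with the following properties.
\begin{itemize}
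\item[(L1)] Every $m\in\Lambda$ occurs, and $(e,0)\in L$ exactly when $e\in\Lambda^*$.
\item[(L2)] The Dirac pairing $\langle\gamma,\gamma'\rangle=e\cdot m'-e'\cdot m$ is integral on $L$.
\item[(L3)] For each root $\alpha$, $L$ contains $(t\alpha,\alpha^\vee)$ for some real $t$.
\end{itemize}
In the twisted case the spectrum also includes a spin $J:L\to\frac12\Z/\Z$. For all $\lambda\in\Lambda_\zeta$ we require the following.
\begin{itemize}
\item[(J1)] $J(\gamma+\gamma')=J(\gamma)+J(\gamma')+\frac12\langle\gamma,\gamma'\rangle$, and $J(e,0)=e\cdot\lambda$.
\item[(J2)] The line in (L3) can be chosen to have $J=0$.
\item[(J3)] Every line with magnetic charge $2\lambda$ has $J=0$.
\end{itemize}
The line in (L3) is the 't~Hooft--Polyakov monopole of the root $\alpha$. Conditions (J1) and (J2) are the rules proposed in \cite{ARS}, written for general $\theta$. For $U(1)$, condition (J3) excludes all-fermion electrodynamics, which is anomalous \cite{KMS}.

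We will parametrize these spectra by the following data. A \emph{spin datum} is a symmetric bilinear form $b:\Lambda\times\Lambda\to\R/\Z$ together with numbers $t_i\in\R/\Z$, such that
\begin{equation}\label{rootb}
b(\alpha^\vee,m)=t_i\,\alpha\cdot m
\end{equation}
for every long root $\alpha$ of the factor $i$. A \emph{twisted datum} is an even function $F:\Lambda_\zeta\to\R/\Z$ together with numbers $t_i\in\R/\Z$, such that
\begin{gather}
b(m,m'):=F(\lambda+m+m')-F(\lambda+m)-F(\lambda+m')+F(\lambda)\label{second}
\end{gather}
is independent of $\lambda$, and
\begin{equation}\label{rootF}
F(\lambda+\alpha^\vee)-F(\lambda)=t_i\,(\alpha\cdot\lambda+1)
\end{equation}
for the same roots. The form \eqref{second} is then symmetric and bilinear, and satisfies \eqref{rootb}.

These conditions are easily solved. Choose real representatives of the $t_i$ and write
\begin{equation}\label{split}
b(m,m')=\sum_it_i(m,m')_i+\beta(m,m'),\qquad F(\lambda)=\frac12\sum_it_i(\lambda,\lambda)_i+f(\lambda).
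\end{equation}
Equation \eqref{rootb} says precisely that $\beta$ is a form on $\pi_1(G)$. Equation \eqref{rootF} says that $f$ is a function on $\Lambda_\zeta/\Lcr$. It follows that \eqref{rootb} and \eqref{rootF} also hold for a short root $\alpha$, with $t_i$ multiplied by $\frac12(\alpha^\vee,\alpha^\vee)_i$.

To a datum we assign the spectrum
\begin{equation}\label{spec}
\begin{aligned}
L&=\{(e,m):\ e\cdot m'=b(m,m')\bmod1\ \text{ for all }m'\in\Lambda\},\\
J(e,m)&=F(\lambda+m)-F(\lambda)-e\cdot(\lambda+\tfrac12m).
\end{aligned}
\end{equation}
We call a simple factor \emph{exceptional} if it is a direct factor $Sp(N)$ of $G$, with $N\ge1$ and $Sp(1)=SU(2)$. In the twisted case we also require that $\zeta$ act as $-1$ on its defining representation.

\begin{theorem}\label{t1}
Formula \eqref{spec} gives an allowed spectrum, and every allowed spectrum arises in this way. Two data give the same spectrum exactly when their difference has $b=0$, constant $F$, $t_i\in\{0,\frac12\}$ for the exceptional factors, and $t_i=0$ for the others.
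\end{theorem}

\begin{proof}
Start from a datum. Property (L1) holds because every homomorphism $\Lambda\to\R/\Z$ lifts to $\ft^*$. Property (L2) is the symmetry of $b$, and (L3) is \eqref{rootb}. By \eqref{second}, $J$ does not depend on $\lambda$. Replacing $\lambda$ by $-\lambda-m$ reverses its sign, so $2J=0$. The fusion rule in (J1) follows from the identity
\begin{equation}\label{iden}
e\cdot(\lambda+\tfrac12m)+e'\cdot(\lambda+m+\tfrac12m')-(e+e')\cdot(\lambda+\tfrac12m+\tfrac12m')=-\tfrac12\langle\gamma,\gamma'\rangle ,
\end{equation}
and the value of $J(e,0)$ is immediate. Property (J2) is \eqref{rootF}. Evaluating $J(e,2\lambda)$ at the base point $-\lambda$ gives (J3).

Conversely, take an allowed spectrum. By (L1) and (L2), $b(m,m')=e\cdot m'$ is a well-defined symmetric form modulo 1, and it determines $L$.

We next check Weyl invariance. Let $\delta=(t\alpha,\alpha^\vee)$ be as in (L3) and (J2), and let $\omega=(\alpha,0)$. The reflection in $\alpha$ acts by
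\[
\gamma\longmapsto\gamma-k\delta-k'\omega,\qquad k=\alpha\cdot m\in\Z,\quad k'=\langle\gamma,\delta\rangle\in\Z,
\]
so it preserves $L$. It also preserves $J$, because $J(\delta)=J(\omega)=0$, $\langle\delta,\omega\rangle=-2$ and $\langle\gamma,k\delta+k'\omega\rangle=0$. The long roots of a simple factor are Weyl conjugate, so a single value $t_i$ serves for all of them. This gives \eqref{rootb}.

In the twisted case put $D(\lambda,m)=J(e,m)+e\cdot(\lambda+\frac12m)$ modulo 1. Adding $\varepsilon\in\Lambda^*$ to $e$ changes each of the two terms by $\varepsilon\cdot\lambda+\frac12\varepsilon\cdot m\in\frac12\Z$, so $D$ does not depend on $e$. By (J1) and \eqref{iden},
\[
D(\lambda,m)+D(\lambda+m,m')=D(\lambda,m+m').
\]
Hence $D(\lambda,m)=F(\lambda+m)-F(\lambda)$ for a function $F$ that is unique up to a constant. Its second difference is $b$. It is even by (J3), and it satisfies \eqref{rootF} by (J2).

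Thus the spectrum is equivalent to $b$ together with $F$ up to a constant. It remains to find the possible $t_i$ when $b=0$ and $F$ is constant. Setting $m=\alpha^\vee$ in \eqref{rootb} gives $2t_i=0$. The value $t_i=\frac12$ is possible exactly when $\alpha/2\in\Lambda^*$ and, in the twisted case, $\alpha\cdot\lambda$ is odd.

If $\alpha/2\in\Lambda^*$, the long root $\alpha$ pairs evenly with every coroot. This happens only in type $C_N$, where $\alpha/2$ is a weight of the defining representation. That representation is then a representation of $G$. It gives a left inverse to the map $Sp(N)\to G$, so $Sp(N)$ is a direct factor. The converse is clear. Finally, $\zeta$ acts on the defining representation by $(-1)^{\alpha\cdot\lambda}$.
\end{proof}

We can now list the spectra of the left-right symmetric model.

(1). \emph{All 33 groups, spin case.} Choose real numbers $t_3,t_L,t_R$ and a symmetric form $\beta$ on $\Pi$. The lines are the pairs $e=\sum_it_i(m,\cdot)_i+\varepsilon$, $m\in\Lambda$, where $\varepsilon$ is a weight of the universal cover whose charges satisfy
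\begin{equation}
\frac{a'z_3}3+\frac{l'z_L}2+\frac{r'z_R}2+g'q=\beta(m,\mu')\bmod1\qquad\text{for all }\mu'=(a',l',r';g')\in\Pi .
\end{equation}
There are no other allowed spectra.

(2). \emph{The groups $G_n$ with vanishing datum.} The magnetic classes are the multiples of $n\xi$, and the electric charges obey $n(2z_3+3z_L+3z_R+q)\in6\Z$. In the twisted case $J=e\cdot(\lambda+\frac12m)$.

When $n$ is odd, $G_n$ has no exceptional factor. When $n$ is even, both $SU(2)$ factors are exceptional in the spin case and for $\zeta=y$. For $\zeta=y'$, both are exceptional if $4\mid n$, and neither is otherwise.

\section{$\theta$ angles of the left-right symmetric model}

A $\theta$ term weights a gauge configuration on a closed four-manifold by a phase $e^{2\pi i\chi}$, where
\begin{equation}
\chi\in\Theta={\rm Hom}(\Omega_4,\R/\Z)
\end{equation}
and $\Omega_4$ is the bordism group of the spin or twisted structure. This definition includes the discrete angles. It also includes the gravitational angle, which multiplies the signature $\sigma$.

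An abelian configuration has a flux $x\in H^2(M;\ft)$. We normalize the instanton numbers $\nu_i$ so that $\nu_i=\frac12\int(x,x)_i$ on abelian configurations. They identify $\pi_3(G)$ with the group of all integer vectors $(\nu_i)$ \cite{AHS}. Testing $\theta$ terms on abelian fluxes is a familiar method \cite{CFLS}, and we use the following classes:
\begin{itemize}
\item $S_i$ is $S^4$ with $\nu_j=\delta_{ij}$;
\item $[m,m']$ is $S^2\times S^2$ with abelian fluxes $m,m'\in\Lambda$;
\item $[\lambda]$, in the twisted case, is $\CP^2$ with abelian flux $\lambda\in\Lambda_\zeta$.
\end{itemize}

\begin{theorem}\label{t2}
Put $t_i=\chi(S_i)$, $b(m,m')=\chi([m,m'])$ and $F(\lambda)=\chi([\lambda])$. In the twisted case this identifies $\Theta$ with the group of twisted data. In the spin case it identifies $\Theta$ with the group of spin data times $\R/\Z$, the last factor being the value of $\chi$ on $K3$ with the trivial bundle.
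\end{theorem}

\begin{proof}
\emph{Step 1. The class of an abelian configuration is determined by $\sigma$ and $\mathcal N=\int x\otimes x$.}

These are the rational characteristic numbers, so it suffices to show that the bordism group for $T$ is torsion free. For $\zeta=1$ this group is $\Omega_4^{SO}(BT)$. For $\zeta\ne1$ we can write $T=U(1)\times T'$ with $\zeta=(-1,1)$, and the group is $\Omega_4^{Spin^c}(BT')$. The coefficient groups in degrees $0,\dots,4$ are $\Z,0,0,0,\Z$ and $\Z,0,\Z,0,\Z^2$ respectively \cite{Stong}. The homology of $BT$ is free and lies in even degrees. In both cases the Atiyah--Hirzebruch spectral sequence therefore has only free groups in total degree four, and no differential meets them.

In the spin case, $BT$ splits stably into smash products of copies of $\CP^\infty$. Those with three or more factors do not contribute in degree four. The remaining summands are $\Omega_4^{Spin}$, $\widetilde\Omega_4^{Spin}(\CP^\infty)\cong\Omega_2^{Spin^c}$ and $\widetilde\Omega_4^{Spin}(\CP^\infty\wedge\CP^\infty)$, and each is $\Z$.

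\emph{Step 2. Adding instantons.}

Let $\bar G=G/\langle\zeta\rangle$, with $\bar G=G$ in the spin case, and let $M$ be simply connected. A $\bar G$ bundle $E$ has a characteristic class $w(E)\in H^2(M;\pi_1\bar G)$. Whether $E$ admits the required structure depends only on $w(E)$, and the structure is unique because $H^1(M;\Z_2)=0$.

The complement of a ball in $M$ is homotopy equivalent to a wedge of two-spheres. Two bundles with the same $w$ are therefore isomorphic there, and differ by an element of $\pi_3(G)$ in the ball. Hence
\begin{equation}\label{inst}
[M,E']=[M,E]+\sum_i\big(\nu_i(E')-\nu_i(E)\big)\,S_i\qquad\text{if }w(E')=w(E).
\end{equation}

\emph{Step 3. The classes in the theorem generate $\Omega_4$.}

The structure group is connected, so its classifying space is simply connected. Surgery on circles then gives every class a simply connected representative $M$ \cite{Kreck}. Since $H^2(M;\Z)$ is free, any value of $w$ is realized by an abelian bundle. By \eqref{inst}, we need only consider abelian configurations.

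In the spin case the intersection form is even, so $\mathcal N$ is a sum of terms $m\otimes m'+m'\otimes m$. By Rokhlin's theorem, $\sigma$ is a multiple of $\sigma(K3)=-16$. By Step 1, the class is a sum of classes $[m,m']$ and a multiple of $K3$.

In the twisted case, take the connected sum with some $[\lambda]$ and with its orientation reverse. This leaves the class unchanged and makes the intersection form odd and indefinite. The form then has a diagonal basis $h_j$ with $h_j^2=\pm1$ \cite{MH}. Write $x=\sum_j\lambda_jh_j$. Since $w_2(M)=\sum_jh_j$ modulo 2, every $\lambda_j$ lies in $\Lambda_\zeta$. By Step 1, the class is $\sum_j\pm[\lambda_j]$. Thus the map in the theorem is injective.

\emph{Step 4. The values of $\chi$ form a datum.}

By Step 1, $[m,m']$ is symmetric and bilinear, $[-\lambda]=[\lambda]$, and the second difference of $[\lambda]$ is $[m,m']$. Adding a coroot to a flux does not change $w$. For a long root $\alpha$ of the factor $i$, equation \eqref{inst} therefore gives
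\[
[\alpha^\vee,m]=(\alpha\cdot m)\,S_i,\qquad [\lambda+\alpha^\vee]-[\lambda]=(\alpha\cdot\lambda+1)\,S_i .
\]
These are \eqref{rootb} and \eqref{rootF}.

\emph{Step 5. Every datum occurs.}

A quadratic form on an abelian group $A$ is an even function $p:A\to\R/\Z$ whose polarization $p(a+a')-p(a)-p(a')$ is bilinear. Such forms are the elements of $H^4(K(A,2);\R/\Z)$ \cite{EM}. The corresponding Pontryagin square $\mathcal P_p$ integrates to $p$ on $\CP^2$ and to its polarization on $S^2\times S^2$. Take $A=\pi_1\bar G$ and consider
\begin{equation}\label{action}
\chi=\sum_it_i\,\nu_i+\int\mathcal P_p(w)+u\,\sigma,\qquad u\in\R .
\end{equation}
By \eqref{split}, it suffices to find $p$ with polarization $\beta$ in the spin case, and $p$ equal to $f$ up to a constant on $\Lambda_\zeta/\Lcr$ in the twisted case. The constant, or the value on $K3$, is then adjusted with $u$.

In the spin case, decompose $\pi_1(G)$ into cyclic groups with generators $a_j$, and set
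\[
p\Big(\sum_jx_ja_j\Big)=\sum_jx_j^2\,d_j+\sum_{j<k}x_jx_k\,\beta(a_j,a_k),\qquad 2d_j=\beta(a_j,a_j).
\]
If $a_j$ has odd order $n_j$, choose $d_j=\frac12(n_j+1)\beta(a_j,a_j)$. Otherwise choose either solution for $d_j$. Then $2n_jd_j=n_j^2d_j=0$ for each finite order $n_j$, so $p$ is well defined.

For $\zeta=1$, take $p=f-f(0)$.

For $\zeta\ne1$, fix $a_0\in\Lambda_\zeta/\Lcr$ and put $h(a)=f(a_0+a)-f(a_0)$ on $\pi_1(G)$. Its polarization is $\beta$. Evenness of $f$ gives $h(a)=h(-2a_0-a)$, and hence
\[
h(-2a_0)=0,\qquad h(a)-h(-a)=\beta(2a_0,a).
\]
So the homomorphism $\beta(2a_0,\cdot)$ vanishes on elements of order two. As $\R/\Z$ is divisible, it equals $2\ell$ for some homomorphism $\ell$. Choose $d$ with $4d=\ell(2a_0)$, and define
\[
p(a,j)=h(a)+(j-1)\,\ell(a)+j^2d\qquad\text{on }\pi_1(G)\times\Z .
\]
This function is even, and its polarization is $\beta(a,a')+j\ell(a')+j'\ell(a)+2jj'd$. The element $\rho=(-2a_0,2)$ pairs trivially with everything and has $p(\rho)=0$. So $p$ descends to $(\pi_1(G)\times\Z)/\Z\rho=\pi_1\bar G$. Finally, $p(a,1)=f(a_0+a)-f(a_0)+d$, as required.
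\end{proof}

Next we find the lines of the theory with $\theta$ term $\chi$. Remove a tube around a line of magnetic charge $m$. The boundary of the tube is a bundle of two-spheres over the worldline, and the line must cancel the variation of the $\theta$ term there. As usual, this anomaly is measured by replacing the worldline with a closed surface, which we take to be $S^2$.

For the product bundle with flux $m'$ through the base, the $\theta$ term gives $b(m,m')$ and the line gives $e\cdot m'$. Their equality is the Witten effect. In the twisted case we can also use the nontrivial sphere bundle $\CP^2\#\overline{\CP}{}^2$, with fluxes $\lambda+m$ and $\lambda$ through its two sections. The $\theta$ term gives $F(\lambda+m)-F(\lambda)$. The line gives $e\cdot(\lambda+\frac12m)$ from the fibre-averaged flux, plus $J$ because the rotation bundle has $w_2\neq0$. These two conditions are exactly \eqref{spec}. Combining Theorems \ref{t1} and \ref{t2} gives our main result.

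\begin{theorem}\label{t3}
Let $G$ be any compact connected group, with a spin or twisted structure and $s$ exceptional factors. The spectra produced by $\theta$ terms are exactly the allowed spectra. Up to the gravitational angle, each allowed spectrum is produced by exactly $2^s$ $\theta$ terms, which differ by $\theta=\pi$ in the exceptional factors.
\end{theorem}

In particular, the spin rules of \cite{ARS} follow from inflow for every $G$. The periods of the $\theta$ angles can be read off from the set of charges and spins if and only if $s=0$.

As a check, take $G=SO(3)$, and let $\omega=\alpha^\vee/2$ generate $\Lambda$. In the spin case $t=2b(\omega,\omega)$, so $\theta=2\pi t$ has period $4\pi$, as in \cite{AST}. For $\zeta=1$ we have $t=4(F(\omega)-F(0))$, so the period is $8\pi$, as in \cite{ARS}.

We return to the left-right symmetric model and from now on ignore the gravitational angle. The continuous $\theta$ terms are
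\begin{equation}
2\pi\chi=\theta_3\nu_3+\theta_L\nu_L+\theta_R\nu_R+\frac{\widetilde\theta}2\int g^2 ,
\end{equation}
where $g$ now denotes the abelian flux. We write $\theta_i=2\pi t_i$ and $\widetilde\theta=2\pi\widetilde t$. For a flux $m$ in the class $(a,l,r;g)$, and similarly for $m'$, we have modulo 1
\begin{equation}\label{kill}
(m,m')_3=\tfrac23aa',\quad (m,m')_L=\tfrac12ll',\quad \tfrac12(m,m)_3=\tfrac13a^2,\quad \tfrac12(m,m)_L=\tfrac14l^2 .
\end{equation}
The formulas for $R$ are the same as those for $L$.

(1). \emph{All 33 groups, spin case.} Normalize $g_0=1$. By Theorem \ref{t2}, a shift of the angles is a period exactly when all $t_i$ are integers and $b=0$. For integer $t_i$ put
\[
\kappa_t=\tfrac23t_3\,aa'+\tfrac12t_L\,ll'+\tfrac12t_R\,rr' .
\]
The conditions for $b=0$ are
\begin{equation}\label{per}
\kappa_t(\Gamma_0,\Gamma_0)=\kappa_t(\Gamma_0,c)=0,\qquad \widetilde t+\kappa_t(c,c)\in\Z .
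\end{equation}
By \eqref{split}, the group $\pi_0\Theta$ of discrete angles consists of the restrictions of $\beta$ to $\Gamma_0\times\Pi$, modulo the forms $\kappa_t$. Both calculations separate into a $\Z_3$ part and a $\Z_2\times\Z_2$ part:
\begin{center}
\begin{tabular}{c|c|c|c|c}
part of $\Gamma_0$ & part of $c$ & choices & condition on periods & part of $\pi_0\Theta$\\ \hline
$0$ & $0$ or $1$ & 2 & $t_3\in\Z$ & $0$\\
$\Z_3$ & $0$ & 1 & $t_3\in3\Z$ & $\Z_3$\\ \hline
$0$ & any & 4 & $t_L,t_R\in\Z$ & $0$\\
$\langle(1,0)\rangle$ & $0$ or $(0,1)$ & 2 & $t_L\in2\Z$ & $\Z_2$\\
$\langle(0,1)\rangle$ & $0$ or $(1,0)$ & 2 & $t_R\in2\Z$ & $\Z_2$\\
$\langle(1,1)\rangle$ & $0$ & 1 & $t_L+t_R\in2\Z$ & $\Z_2$\\
$\langle(1,1)\rangle$ & $(1,0)$ & 1 & $t_L,t_R\in2\Z$ & $0$\\
$\Z_2\times\Z_2$ & $0$ & 1 & $t_L,t_R\in2\Z$ & $\Z_2^3$
\end{tabular}
\end{center}
Each group is given by one row from each block. Its periods are the integer $t_i$ allowed by those rows, with $\widetilde t$ given by the last condition in \eqref{per}.

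The space of angles is $U(1)^4\times\pi_0\Theta$. Time reversal sends $\chi$ to $-\chi$, so its fixed points are the elements of order at most two. There are \emph{16 of them for fifteen groups, 32 for fifteen groups, and 128 for the remaining three}. The points beyond the first sixteen involve discrete angles, such as $(-1)^{\int w_2(SO(3)_R)\,c_1}$, and do not appear in \cite{GYX}.

For the groups $G_n$ we go back to $q=3(B-L)$ and define
\begin{equation}\label{vartheta}
\vartheta=\frac{n^2}{36}\big(\widetilde\theta-12\theta_3+18\theta_L+18\theta_R\big).
\end{equation}

(2). \emph{$G_n$, spin case.} There are no discrete angles. For integer $t_i$, \eqref{kill} shows that $b$ takes the value $\vartheta/2\pi$ modulo 1 on the generator $n\xi$ paired with itself. Thus $\theta_3,\theta_L,\theta_R,\vartheta$ are independent angles of period $2\pi$.

(3). \emph{$G_n$ with $\zeta=y$.} The classes in $\Lambda_\zeta/\Lcr$ are $y+jn\xi$ with $j\in\Z$. An even function of $j$ with constant second difference is a constant plus $dj^2$, with $d\in\R/\Z$. So there are again no discrete angles. For integer $t_i$, \eqref{kill} gives
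\[
d=\frac{n^2t_3}3+\frac{n(n+2)}4(t_L+t_R)+\frac{n^2\,\widetilde t}{72}=\frac{\vartheta'}{4\pi}\bmod1,\qquad \vartheta'=\vartheta+n(\theta_3+\theta_L+\theta_R).
\]
The independent angles are $\theta_3,\theta_L,\theta_R$ modulo $2\pi$ and $\vartheta'$ \emph{modulo $4\pi$}. By \eqref{spec}, shifting $\vartheta'$ alone by $2\pi$ preserves the charges and reverses the statistics of the minimal monopole. For the faithful group $G_1$, the period of $\widetilde\theta$ is $144\pi$ rather than $72\pi$.

(4). \emph{$G_n$ with $n$ even and $\zeta=y'$.} The classes are $y+(j+\frac12)n\xi$. The allowed functions are a constant plus $d\,j(j+1)/2$, so there are no discrete angles. For integer $t_i$,
\[
d=\frac{2n^2t_3}3+\frac{n(n+1)}2(t_L+t_R)+\frac{n^2\,\widetilde t}{36}=\frac{\vartheta}{2\pi}\bmod1 .
\]
The periods are the same as in case (2).

In cases (2)--(4), the time-reversal invariant points are the sixteen half-periods. The symmetry that defines the model is, however, the parity $P$, which also exchanges the two $SU(2)$ factors:
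\begin{equation}
P:\ (\theta_3,\theta_L,\theta_R,\widetilde\theta)\longmapsto(-\theta_3,-\theta_R,-\theta_L,-\widetilde\theta).
\end{equation}
Its fixed points form four circles,
\begin{equation}\label{Pfix}
\theta_R=-\theta_L,\qquad\theta_3\in\{0,\pi\},\qquad
\begin{cases}\vartheta\in\{0,\pi\}&\text{in cases (2) and (4)},\\ \vartheta'\in\{0,2\pi\}&\text{in case (3)}.\end{cases}
\end{equation}

\section{Electroweak symmetry breaking}

We first treat breaking to an arbitrary closed connected subgroup $H\subset G$. Choose $T_H\subset T$, and define the embedding indices $I_{ji}$ by requiring that $(\,,)_i$ restrict to $I_{ji}(\,,)_j$ on the simple factor $j$ of $H$. In the twisted case we assume $\zeta\in H$.

\begin{theorem}\label{t4}
The $\theta$ term of $H$ is obtained by restricting $b$ and $F$ to $\ft_H$ and setting $t_j^H=\sum_iI_{ji}t_i$. Its spectrum is
\[
L_H=\{(e|_{\ft_H},m):\ (e,m)\in L,\ m\in\Lambda_H\},
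\]
and in the twisted case these lines keep their spins.
\end{theorem}

\begin{proof}
Regard the test configurations for $H$ as configurations for $G$. The abelian ones keep their fluxes, and the unit instanton of the factor $j$ has $\nu_i=I_{ji}$. Theorem \ref{t2} then gives the first statement.

By \eqref{spec}, the displayed set is contained in $L_H$ and the spins agree. The set contains every magnetic charge of $H$. It also contains every Wilson line, because $\Lambda_H=\Lambda\cap\ft_H$ is a direct summand of $\Lambda$, so that $\Lambda^*\to\Lambda_H^*$ is onto. Hence it equals $L_H$.
\end{proof}

If $\zeta\notin H$ and the unbroken group is $H\times\langle\zeta\rangle$, the structure group becomes $Spin(4)\times H$. The same proof then applies to the spin datum $(b,t_i)$.

For the left-right symmetric model, let $V=(3,1,1)_{-2}$, $W_L=(1,2,1)_3$ and $W_R=(1,1,2)_3$. These representations identify the faithful group with
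\begin{equation}
G_1=\{(u_3,u_L,u_R)\in U(3)\times U(2)\times U(2):\ \det u_L=\det u_R=(\det u_3)^{-1}\}.
\end{equation}

(1). \emph{Breaking by $\Delta_R$.} We have $\Delta_R\in{\rm Sym}^2W_R$, and its vacuum value is the square of the second basis vector. So $u_R$ must be diagonal with second entry $\pm1$, and the unbroken group is $S(U(3)\times U(2))\times\langle y\rangle$.

The identity component carries the generator of $\pi_1(G_1)$, so its preimage in $G_n$ is its connected $n$-fold cover. For $n\mid6$ this is the Standard Model group with $\Gamma=\Z_{6/n}$. The extra factor $\langle y\rangle$ is the familiar matter parity. The unbroken fluxes have $m_R=3g\,\alpha_R^\vee$, so $(m,m)_R=18g^2$ and $\theta_Y=\widetilde\theta+18\theta_R$.

(2). \emph{Breaking by $\Phi$.} The diagonal vacuum value of $\Phi\in W_L\otimes W_R^*$ further imposes $u_L=u_R$. The unbroken group is the connected $n$-fold cover of $U(3)$, times $\langle y\rangle$. Let $X=6g\in n\Z$ be the electromagnetic flux. The coefficient of $\frac12\int X^2$ is
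\begin{equation}
\theta_{em}=\frac{\widetilde\theta+18\theta_L+18\theta_R}{36},\qquad\text{so that}\qquad\vartheta=n^2\Big(\theta_{em}-\frac{\theta_3}3\Big).
\end{equation}
The first relation agrees with \cite{GYX}. Neither $y$ nor $y'$ lies in the identity component, so in all cases the low-energy theory is of spin type. Its angles are $\theta_3$ and $\vartheta$, each of period $2\pi$.

By Theorem \ref{t4}, the lines have $X\in n\Z$ and magnetic triality $X$ modulo 3. Their electric charges are
\begin{equation}\label{Q}
Q\in\frac{\theta_{em}X}{2\pi}-\frac{z_3}3+\frac1n\Z ,
\end{equation}
where $z_3$ is the triality before the colour Witten effect is added. For $n\mid6$ these are the Standard Model charges \cite{Tong,Alonso}. For the groups compatible with the matter, the differences from the Standard Model spectrum reported in \cite{GYX} therefore do not occur, apart from the extra $\Z_2$.

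The model does differ in what it predicts for $\vartheta$. In the Standard Model this angle is a free parameter, which a charged monopole would measure \cite{Alonso}. To see what parity implies, we include the fermions at tree level.

With chiral fermions, the angles are measured from a choice of phase for the fermion determinant, and two choices differ by an element of $\Theta$. We make this choice for $G_1$ with $\zeta=y$ and pull it back to all other cases. This is possible because each generation is a $\mathbf{16}$ of $Spin(10)$, which is anomaly free with the twisted structure \cite{WW}.

The choice can be made $P$-invariant. Indeed, $P$ changes any given choice by some $\delta\in\Theta$. Applying $P$ twice gives $P\delta=-\delta$, which means $\delta_L=\delta_R$. In the coordinates of case (3) of Section 3,
\[
\theta-P\theta=(2\theta_3,\ \theta_L+\theta_R,\ \theta_L+\theta_R,\ 2\vartheta').
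\]
Every such $\delta$ has this form, so it can be removed by shifting the choice. The $P$-invariant theories are then given by \eqref{Pfix}.

After the breaking, the charged Dirac fermions $d$, $u$, $e$ lie in $V$, $V\otimes K$, $K^{-1}$, where $K=\det W_L$. We have $c_1(K)=-c_1(V)=X$. Put $k_0=\frac12\int X^2$ and $k_3=\int{\rm ch}_2(V)=\nu_3+k_0/3$. The $\theta$ term is then $\theta_3k_3+\vartheta k_0/n^2$. The gauge parts of the three Dirac indices are $k_3$, $k_3+k_0$ and $k_0$. Rotating away the mass phases $\varphi_f=\arg\det M_f$ gives
\begin{equation}\label{bar}
\bar\theta_3=\theta_3+\varphi_u+\varphi_d,\qquad\bar\vartheta=\vartheta+n^2(\varphi_u+\varphi_e).
\end{equation}
The neutrinos affect only the gravitational angle.

On the unbroken group, our phase for the determinant may differ from the usual vector-like one. Both are $P$-invariant, so they differ by a $\theta$ term of $U(3)$ of order at most two. We absorb it by shifting $\varphi_d$ and $\varphi_e$ by multiples of $\pi$.

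\begin{corollary}
Suppose that $P$ is a symmetry of the action and that the charged fermion mass matrices are Hermitian, as they are when $\langle\Phi\rangle$ is real. Then $\bar\vartheta\in\{0,\pi\}$ at tree level, for every $G_n$ and every structure. If $n$ is even and $\zeta=y$, then $\bar\vartheta=0$.
\end{corollary}

\begin{proof}
All $\varphi_f$ lie in $\pi\Z$. By \eqref{Pfix}, $\vartheta\in\pi\Z$ in every case, so \eqref{bar} gives the first claim. For $\zeta=y$, \eqref{Pfix} gives $\vartheta=n\theta_3$ modulo $2\pi$, with $\theta_3\in\pi\Z$. When $n$ is even, both $\vartheta$ and $n^2(\varphi_u+\varphi_e)$ then vanish modulo $2\pi$.
\end{proof}

The corresponding statement $\bar\theta_3\in\{0,\pi\}$ is the well-known parity solution of the strong CP problem \cite{MS}. When $\bar\theta_3=0$, equation \eqref{Q} shows that the minimal monopoles with $z_3=0$ have $nQ\in\bar\vartheta/2\pi+\Z$. Parity thus forces $nQ$ to be an integer or a half-integer. For $\Gamma=1$ or $\Z_3$ with $\zeta=y$, the half-integer option is excluded, whatever the signs of the fermion masses. The mechanism is the statistical Witten effect known from bosonic topological insulators \cite{MKF}. The analogous question of excluding $\bar\theta_3=\pi$ with CP is studied in \cite{Vecchi}.

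\section{Summary}

We classified the spectra of line operators and the $\theta$ terms for every compact connected gauge group, with a spin or twisted structure. Both are described by a bilinear form or a quadratic function on magnetic charges, subject to one condition for each long root. Every allowed spectrum is realized by the explicit action \eqref{action}. The only gauge angles that the spectrum misses are $\theta=\pi$ for the exceptional $Sp(N)$ factors. Under symmetry breaking, the classifying data restrict to the unbroken subgroup.

For the left-right symmetric model, this gives the lines, periods, discrete angles and time-reversal invariant points of all 33 global forms on spin manifolds. It also gives them on non-spin manifolds for every form compatible with the matter. The low-energy charges are those of the Standard Model, but parity now quantizes the electric charge of the monopole. This last statement is at tree level, and we have not computed the loop corrections induced by parity breaking. We have also not classified disconnected gauge groups, which arise when the left-right exchange is itself gauged.

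\end{document}
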